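\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
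\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Maxima of the prescribed Ricci curvature functional]{Maxima of the prescribed Ricci curvature functional: signature, obstructions and sharp pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulemotov and Ziller gave a sufficient condition for the prescribed Ricci curvature functional of a positive-definite tensor $T$ on a compact homogeneous space to have a global maximum. We extend their theorem to tensors of mixed signature. Apart from the boundary of a convex cone, where the theorem can fail, we cover every $T$ for which the functional is bounded above. We also prove a converse for a class of tensors and show that none holds in general. Finally, on a compact simple Lie group other than $Sp(n)$, we prove that every left-invariant tensor lying between the Killing metric and twice the Killing metric is, up to scaling, a Ricci tensor. The constant $2$ is optimal.
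\end{abstract}

\maketitle

Let $T$ be a symmetric $(0,2)$-tensor field on a closed manifold. In the form going back to Hamilton~\cite{Ha} and DeTurck, the prescribed Ricci curvature problem asks for a metric $g$ and a constant $c$ with
\begin{equation*}
\Ric(g)=cT.
\end{equation*}
We study this equation on $G/H$, where $H\subset G$ are compact connected Lie groups and $g$ and $T$ are $G$-invariant; see~\cite{BP} for a survey. Denote by $\M=\M(G/H)$ the space of invariant metrics. Critical points of the scalar curvature $S$ on
$$\M_T=\{g\in\M\mid \tr_gT=1\}$$
are solutions. Pulemotov~\cite{P1} proved that $S_{|\M_T}$ has a global maximum if $H$ is maximal in $G$ and $T\ne0$ is positive-semidefinite. Spaces with intermediate subgroups were treated in~\cite{GP,P2} under restrictions on the isotropy representation, and in general by Pulemotov and Ziller~\cite{PZ1}. Saddle points were later found in~\cite{PZ2}.

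\smallskip

To recall the result of~\cite{PZ1}, let $K$ be an intermediate subgroup with Lie algebra $\fk$, and put
\begin{align*}
\alpha_\fk&=\sup\{S(h)\mid h\in\M(K/H),\ \tr_hT=1\},\qquad \alpha_{G/H}=\textstyle\sup_\fk\alpha_\fk,\\
\beta_\fk&=\sup\{S(h)\mid h\in\M(G/K),\ \tr_hT=1\}.
\end{align*}
Here $T$ is restricted to the fiber or to the base of $G/H\to G/K$, and $\sup\emptyset=-\infty$. The main theorem of~\cite{PZ1} assumes that $T$ is positive-definite and that $K$ has the lowest dimension among subgroups with $\alpha_\fk=\alpha_{G/H}$. It says that $S_{|\M_T}$ has a global maximum if $\beta_\fk>\alpha_\fk$. We improve this theorem in three ways.

\smallskip

First, we drop the definiteness of $T$. Tensors of mixed signature have been handled in special cases, see~\cite{Bu,AGP}, but the survey~\cite[Section~3.2]{BP} remarks that the general variational methods appear to be ineffective for them. Fix a bi-invariant metric $Q$ on $G$ and define
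\begin{equation*}
\CC=\{T\mid \text{there is $\e>0$ with $\tr_gT\ge\e\tr_gQ$ for all $g\in\M$ such that $S(g)>0$}\}.
\end{equation*}
This open convex cone contains all positive-definite tensors. It contains indefinite ones if and only if $\fh\oplus\fn$ fails to be a subalgebra for some irreducible submodule $\fn$ of the isotropy representation. Following~\cite{P2}, we call $K$ \emph{apical} if $\alpha_\fk=\alpha_{G/H}$ and the supremum defining $\alpha_\fk$ is attained.

\begin{main}\label{A}
Let $G/H$ be a compact homogeneous space and $T$ an invariant symmetric tensor field, of any signature, with $\M_T\ne\emptyset$.
\begin{itemize}
\item[(a)] If neither $T$ nor $-T$ lies in the closure of $\CC$, then $S_{|\M_T}$ is unbounded above.
\item[(b)] If $T$ or $-T$ lies in $\CC$, then $S_{|\M_T}$ is bounded above. It has a global maximum if $\alpha_{G/H}=-\infty$. Otherwise apical subgroups exist, and it has a global maximum provided that
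\begin{equation*}
S(h)>\alpha_\fk\tr_hT\qquad\text{for some apical $K$ and some $h\in\M(G/K)$.}
\end{equation*}
\end{itemize}
A maximum point in {\rm(b)} satisfies $\Ric(g)=cT$, with $c>0$ if $T\in\CC$ and $c<0$ if $-T\in\CC$. For almost every $T$ there is at most one maximum point.
\end{main}

For positive-definite $T$, the inequality in (b) reads $\beta_\fk>\alpha_\fk$, and the subgroups used in~\cite{PZ1} are apical. The criterion can fail on the boundary of $\CC$, so the range of tensors cannot be enlarged in general. If $T\in\CC$ is indefinite, the theorem applies to both $T$ and $-T$. For maximal $H$ this gives two solutions.

\smallskip

Second, we prove a converse. Let $T$ be positive-definite, $K$ closed and $\pi\colon G/H\to G/K$ the projection. We call $h\in\M(G/K)$ \emph{admissible} if
\begin{itemize}
\item[(i)] $h$ has non-negative sectional curvature, and
\item[(ii)] there is $b\in\R$ such that $\ad_Z$ annihilates $\pi^*h-bT$ for every $\Ad_H$-fixed vector $Z\in\fk^\perp$.
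\end{itemize}
Normal homogeneous metrics satisfy (i). Condition (ii) is vacuous if $N(H)/H$ is finite, for instance if $G$ and $H$ have equal rank. Let $\gamma(h)$ be the largest eigenvalue of $\pi^*\Ric(h)$ with respect to~$T$.

\begin{main}\label{B}
Let $T$ be positive-definite and $h\in\M(G/K)$ admissible. If $g\in\M$ satisfies $\Ric(g)=cT$, then
$$\frac{S(Q)}{\tr_QT}\le c\le\gamma(h),$$
and $c=\gamma(h)$ only if $\ker d\pi$ is parallel with respect to $g$. In particular, $S_{|\M_T}$ has no global maximum if $\gamma(h)<\alpha_{G/H}$, and there is no invariant solution at all if $\gamma(h)<S(Q)/\tr_QT$.
\end{main}

\begin{cor*}
Let $T$ be positive-definite and $K$ a closed apical subgroup such that $\ker d\pi$ is not parallel for any $g\in\M$. Suppose that $\fk^\perp$ is $T$-orthogonal to $\fk\cap\fh^\perp$, and that $T_{|\fk^\perp}$ is a multiple of $\Ric(h)$ for an admissible $h$. Then $S_{|\M_T}$ has a global maximum if and only if $\beta_\fk>\alpha_\fk$.
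\end{cor*}

The two assumptions in the second sentence hold for every $T$ if $\fk^\perp$ is a non-trivial irreducible $\Ad_H$-module that does not occur in $\fk\cap\fh^\perp$. They also hold if $N(H)/H$ is finite, $G/K$ is isotropy irreducible and $T$ is a Riemannian submersion metric.

\smallskip

Third, we remove the intermediate subgroups from the hypotheses. For a simple group $G$, let $Q$ be the negative of the Killing form. Denote by $\chi$ the largest eigenvalue of the Casimir operator of $(\fh,Q)$ on~$\fh^\perp$.

\begin{main}\label{C}
Let $G$ be a compact simple Lie group.
\begin{itemize}
\item[(a)] Put $\Lambda=\frac{2(n+1)}{n+2}$ if $\fg\simeq\fsp(n)$ with $n\ge2$, and $\Lambda=2$ otherwise. For every left-invariant $T$ with
$$Q\le T\le\Lambda Q,$$
the functional $S_{|\M_T}$ has a global maximum. Hence $\Ric(g)=cT$ for some left-invariant metric $g$ and some $c>0$.
\item[(b)] The constant $2$ is optimal. If $n\ge5$ and $\Lambda>\frac{2(n-2)}{n-4}$, then $SO(n)$ carries a left-invariant $T$ with $Q\le T\le\Lambda Q$ for which there is no left-invariant solution.
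\item[(c)] If $\fg$ is not isomorphic to any $\fsp(n)$ with $n\ge2$, then $S_{|\M_T}$ has a global maximum on every $G/H$ whenever $Q\le T\le\max\big\{1,\frac2{1+4\chi}\big\}Q$. In particular, the standard metric on $G/H$ is, up to scaling, the Ricci tensor of an invariant metric.
\end{itemize}
\end{main}

Earlier results on compact Lie groups concern $SU(2)$~\cite{Ha,Bu}, naturally reductive tensors~\cite{APZ}, or unspecified neighborhoods of a given Ricci tensor~\cite{LW}. We do not know of an earlier range of solvability that is independent of the dimension. Our examples show the following.
\smallskip
\begin{itemize}
\item[\small$\blacktriangleright$] On $SO(n)$, $n\ge8$, the exact pinching constant for global maxima is $\frac{2(n-2)}{n-3}$.
\item[\small$\blacktriangleright$] A global maximum may exist although $\beta_\fk/\alpha_\fk$ is arbitrarily small for all apical $K$. Thus the theorem of~\cite{PZ1} has no unconditional converse, even up to a universal factor.
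\item[\small$\blacktriangleright$] Hamilton's result that all positive-definite left-invariant tensors on $SU(2)$ can be prescribed holds on no non-abelian compact Lie group with a different Lie algebra.
\item[\small$\blacktriangleright$] The existence of a maximum in Theorem~\ref{C}(c) fails on $Sp(2)/U(1)$.
\end{itemize}
\smallskip

We do not obtain a necessary and sufficient condition valid for all $T$. We also do not claim that the constant for $Sp(n)$ is optimal, or that the solutions in Theorem~\ref{C} are unique.

\smallskip

Let us describe the ideas behind the proofs. As in~\cite{PZ1}, we work with inverses of metrics. The functional has an upper semicontinuous extension to degenerate inverses, and Schur's inequality shows that it increases in the direction of $Q^{-1}$ at a definite rate. This controls the set $\{S>0\}$, which replaces the compactness that is lost when $T$ is indefinite. For Theorem~\ref{B} we adapt the harmonic map argument of DeTurck--Koiso~\cite{DK} and Hamilton~\cite{Ha}, applying it to $\pi$ instead of the identity map. For Theorem~\ref{C} we compare $\alpha_\fk$ and $\beta_\fk$ for all subalgebras at once. The comparison comes from inserting the projection onto a simple ideal of $\fk$ into the Rayleigh quotient of the Casimir operator on symmetric tensors.

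\smallskip

Section~\ref{prelim} collects curvature formulas, and Section~\ref{extension} introduces the extended functional. Theorem~\ref{A} is proved in Section~\ref{maxima}, Theorem~\ref{B} in Section~\ref{harmonic}, and parts (a) and (c) of Theorem~\ref{C} in Section~\ref{pinched}. Section~\ref{examples} contains the examples, including Theorem~\ref{C}(b).

\section{Preliminaries}\label{prelim}

Let $\fm=\fh^\perp$, and let $B$ be the Killing form of $\fg$. We assume throughout that $G/H$ is not a torus, i.e., that $\fm$ is not central in $\fg$. A subalgebra $\fk$ is \emph{intermediate} if $\fh\subsetneq\fk\subsetneq\fg$. The corresponding connected subgroup $K$ need not be closed. Metrics on $K/H$ are $\Ad_H$-invariant inner products on $\fk\cap\fm$, and metrics on $G/K$ are $\ad_\fk$-invariant inner products on $\fk^\perp$. The curvature formulas below are algebraic and apply to these two quotients as well. Their normal metrics are denoted by $Q_{K/H}$ and $Q_{G/K}$.

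Using $Q$, we regard invariant symmetric tensors as symmetric $\Ad_H$-equivariant endomorphisms of $\fm$. We identify a metric $g$ with its inverse $P=g^{-1}$. Then $Q$ becomes the identity $I$, and $\tr_gT=\tr PT$. Choose a $Q$-orthonormal basis $(e_i)$ of $\fm$ with $Pe_i=y_ie_i$, and put
$$b_i=-B(e_i,e_i),\qquad c_{ijk}=Q([e_i,e_j],e_k).$$
The numbers $c_{ijk}$ are skew in all indices, and (see~\cite{WZ} or~\cite[Chapter~7]{Be})
\begin{equation}\label{scal}
S(P)=\frac12\sum_ib_iy_i-\frac14\sum_{i,j,k}c_{ijk}^2\frac{y_iy_j}{y_k}.
\end{equation}
In particular, $S$ is homogeneous of degree one in $P$. Its differential is
\begin{equation}\label{dS}
dS_P(\dot P)=\tr(\dot P\Ric(g));
\end{equation}
see~\cite[Proposition~4.17]{Be}. Hence a critical point of $S_{|\M_T}$ satisfies $\Ric(g)=cT$, and taking traces gives $c=S(g)$.

Let $C_\fh=-\sum_a\ad_{Z_a}^2$ be the Casimir operator, where $(Z_a)$ is an orthonormal basis of $\fh$. Then $b_i=\sum_{j,k}c_{ijk}^2+2Q(C_\fh e_i,e_i)$, and the normal metric has
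\begin{equation}\label{ricQ}
\Ric(Q)(e_i,e_i)=\frac{b_i}2-\frac14\sum_{j,k}c_{ijk}^2,\qquad
\Ric(Q)=-\frac14B+\frac12C_\fh\le-\frac12B.
\end{equation}
Thus $S(Q)\ge0$, and the inequality is strict because $G/H$ is not a torus.

Finally, let $P_F$ and $P_B$ be the inverses of metrics $h_F$ on $K/H$ and $h$ on $G/K$, extended by zero to $\fm$. The canonical variation satisfies
\begin{equation}\label{canonical}
S(P_F+tP_B)=S(h_F)+tS(h)-at^2,\qquad t>0,
\end{equation}
for some constant $a\ge0$; see~\cite[Proposition~9.70]{Be} and~\cite[Section~1]{PZ1}.

\section{The extended functional}\label{extension}

Let $\PP$ be the closed cone of positive-semidefinite equivariant endomorphisms of $\fm$. Its interior is $\M$. If $P\in\PP$ is non-zero and $\fk=\fh\oplus\im P$ is a subalgebra, then $P$ is the inverse of a metric on $K/H$, and we let $\bar S(P)$ be the scalar curvature of that metric. If $\fh\oplus\im P$ is not a subalgebra, we set $\bar S(P)=-\infty$. Finally, $\bar S(0)=0$. These boundary values appear in~\cite{GP}, and part (a) of the next proposition is a reformulation of the estimates in~\cite[Section~4]{PZ1}. Part (b) is close to a computation of Sun and Dai~\cite{SD}.

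\begin{prop}\label{ext}
The function $\bar S$ has the following properties.
\begin{itemize}
\item[(a)] It is upper semicontinuous on $\PP$.
\item[(b)] $\bar S(P)\le\tr(P\Ric(Q))$.
\item[(c)] $\bar S(P+tI)\ge\bar S(P)+tS(Q)$ for all $t\ge0$.
\end{itemize}
Moreover, $\tr_Q\Ric(g)\ge S(Q)$ for every $g\in\M$.
\end{prop}

\begin{proof}
For $x,y,z>0$ define
$$\phi(x,y,z)=\frac{xy}z+\frac{yz}x+\frac{zx}y.$$
Set $\phi=\infty$ if exactly one argument vanishes, and $\phi=2\max\{x,y,z\}$ if at least two do. Since $\frac{xy}z+\frac{zx}y\ge2x$, we have
\begin{equation}\label{phi}
\phi\ge2\max\{x,y,z\}\qquad\text{and}\qquad\phi\ge x+y+z
\end{equation}
on the closed octant. The first inequality shows that $\phi$ is lower semicontinuous where at least two arguments vanish. At the other points this is clear.

We claim that, for every orthonormal eigenbasis of $P\in\PP$,
\begin{equation}\label{barS}
\bar S(P)=\frac12\sum_ib_iy_i-\frac1{12}\sum_{i,j,k}c_{ijk}^2\,\phi(y_i,y_j,y_k),
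\end{equation}
with the convention $0\cdot\infty=0$. Let $J=\{i\mid y_i>0\}$. The right-hand side is finite precisely when $c_{ijk}=0$ for all $i,j\in J$ and $k\notin J$. Since $\im P$ is $\Ad_H$-invariant, this means that $\fk=\fh\oplus\im P$ is a subalgebra. In that case the right-hand side equals
$$\frac12\sum_{i\in J}\Big(b_i-\sum_{j,k\notin J}c_{ijk}^2\Big)y_i-\frac14\sum_{i,j,k\in J}c_{ijk}^2\frac{y_iy_j}{y_k}.$$
The expression in parentheses is $-B_\fk(e_i,e_i)$, where $B_\fk$ is the Killing form of $\fk$. So \eqref{barS} follows from \eqref{scal} applied to $K/H$.

Any convergent sequence in $\PP$ has a subsequence along which the eigenbases and eigenvalues converge. Therefore (a) follows from \eqref{barS} and the lower semicontinuity of $\phi$. Part (b) follows from \eqref{barS}, \eqref{phi} and \eqref{ricQ}.

For (c) it suffices to show that
$$\phi(x+t,y+t,z+t)\le\phi(x,y,z)+3t.$$
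This is trivial if exactly one argument vanishes. If two or three vanish, it follows for $t>0$ from $\phi(x+t,t,t)=2(x+t)+\frac{t^2}{x+t}$. If none vanishes, put $(u,v,w)=(\frac1x,\frac1y,\frac1z)$. Then
$$(\partial_x+\partial_y+\partial_z)\phi=3-\frac{u(u-v)(u-w)+v(v-u)(v-w)+w(w-u)(w-v)}{uvw}.$$
The numerator is non-negative by Schur's inequality, and integration gives (c). The last statement follows by differentiating (c) at $t=0$ and using~\eqref{dS}.
\end{proof}

\section{Global maxima}\label{maxima}

The set
$$\Sigma=\{P\in\PP\mid \tr P=1,\ \bar S(P)\ge0\}$$
is compact by Proposition~\ref{ext}(a). By Proposition~\ref{ext}(c), the metrics with $\tr P=1$ and $S(P)>0$ are dense in it. Consequently,
\begin{equation}\label{cone}
\CC=\{T\mid\tr PT>0\ \text{for all}\ P\in\Sigma\}.
\end{equation}
Thus $\CC$ is an open convex cone containing the positive-definite tensors. Its closure consists of those $T$ with $\tr_gT\ge0$ whenever $S(g)>0$, as one sees by adding $\e Q$ to such a~$T$.

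\begin{lem}\label{size}
A positive-semidefinite $T\ne0$ lies in $\CC$ if and only if $\fh\oplus\ker T$ contains no intermediate subalgebra. The cone $\CC$ contains an indefinite tensor if and only if $\fh\oplus\fn$ is not a subalgebra for some irreducible submodule $\fn\subset\fm$.
\end{lem}

\begin{proof}
If $P\in\Sigma$, then $\fh\oplus\im P$ is a subalgebra. Conversely, for every subalgebra $\fk\supsetneq\fh$, a multiple of the projection onto $\fk\cap\fm$ lies in $\Sigma$, since $S(Q_{K/H})\ge0$. For $T\ge0$, the equality $\tr PT=0$ means $\im P\subset\ker T$. The first claim now follows from~\eqref{cone}.

If $\fh\oplus\fn$ is not a subalgebra, the first claim shows that the projection $T$ onto the complement of $\fn$ in $\fm$ lies in $\CC$. Then $T-\e Q$ is indefinite and lies in $\CC$ for small $\e>0$. If instead $\fh\oplus\fn$ is a subalgebra for every irreducible $\fn$, let $T\in\CC$ and choose $\fn$ inside an eigenspace of $T$. By \eqref{cone}, the eigenvalue is positive.
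\end{proof}

\begin{prop}\label{compact}
Suppose that $T$ or $-T$ lies in $\CC$ and that $\M_T\ne\emptyset$. Then
$$\alpha_{G/H}\le\sup S_{|\M_T}<\infty,$$
and the supremum is attained if and only if $S(g)\ge\alpha_{G/H}$ for some $g\in\M_T$. If $\alpha_{G/H}>-\infty$, then apical subgroups exist, and every subgroup of the lowest dimension with $\alpha_\fk=\alpha_{G/H}$ is apical.
\end{prop}

\begin{proof}
Let $\bar\M_T=\{P\in\PP\mid\tr PT=1\}$. For $a\in\R$, the set $\{P\in\bar\M_T\mid\bar S(P)\ge a\}$ is closed. Suppose it contains a sequence with $\tr P_i\to\infty$. A subsequence of $P_i/\tr P_i$ converges to some $P$ with $\tr P=1$ and $\tr PT=0$, and $\bar S(P)\ge0$ by semicontinuity. This contradicts \eqref{cone}. So the set is compact, and $\bar S$ attains a maximum on every closed subset of $\bar\M_T$ on which it is not identically $-\infty$.

Let $\lambda$ be the maximum on $\bar\M_T$, attained at $P$. For small $t>0$, the metric $(P+tI)/(1+t\tr T)$ lies in $\M_T$. Its scalar curvature is at least $\lambda/(1+t\tr T)$ by Proposition~\ref{ext}(c). Hence $\sup S_{|\M_T}=\lambda$.

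By the definition of $\bar S$, its supremum over the closed set $\bar\M_T\setminus\M_T$ is $\alpha_{G/H}$. Thus $\alpha_{G/H}\le\lambda$, and a maximum point $g\in\M_T$ has $S(g)\ge\alpha_{G/H}$. Conversely, suppose $S(g)\ge\alpha_{G/H}$. If $\lambda=\alpha_{G/H}$, then $g$ is a maximum point. If $\lambda>\alpha_{G/H}$, then $P$ lies in~$\M_T$.

If $\alpha_{G/H}>-\infty$, it is attained at a point of $\bar\M_T\setminus\M_T$, and this point determines an apical subgroup. Given $\fk$ with $\alpha_\fk=\alpha_{G/H}$, maximizing $\bar S$ over $\{P\in\bar\M_T\mid\im P\subset\fk\}$ gives an apical subgroup contained in $K$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(a) There are metrics $P_0$ and $P_1$ of positive scalar curvature with $\tr P_0T>0>\tr P_1T$. By Proposition~\ref{ext}(c) and homogeneity, $S$ is positive on the segments joining them to $I$. Let $P_s$ run along these segments from $P_0$ to $P_1$, and let $s_0$ be the first zero of $\tr P_sT$. For $s<s_0$, the metric $P_s/\tr P_sT$ lies in $\M_T$. Its scalar curvature tends to $\infty$ as $s\to s_0$.

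(b) By Proposition~\ref{compact}, it only remains to find $g\in\M_T$ with $S(g)\ge\alpha_\fk$ when $K$ is apical and $S(h)>\alpha_\fk\tr_hT$. Let $P_F$ realize $\alpha_\fk$, let $P_B$ be the inverse of $h$, and put $P_t=P_F+tP_B$. Then $\tr P_tT=1+t\tr_hT$, and \eqref{canonical} gives
$$S(P_t)-\alpha_\fk\tr P_tT=t\big(S(h)-\alpha_\fk\tr_hT\big)-at^2.$$
For small $t>0$, both this number and $\tr P_tT$ are positive. So $g=P_t/\tr P_tT$ is the required metric.

Let $\lambda(T)=\sup S_{|\M_T}$. If $T\in\CC$, then $\tr_QT>0$ and $\lambda(T)\ge S(Q)/\tr_QT>0$. If $-T\in\CC$, then $\bar S<0$ on $\bar\M_T$ by \eqref{cone}, and so $\lambda(T)<0$. This gives the sign of $c$. In the two cases we have, respectively,
$$\frac1{\lambda(T)}=\inf\{\tr PT\mid P\in\M,\ S(P)=1\},\qquad
-\frac1{\lambda(T)}=\sup\{\tr PT\mid P\in\M,\ S(P)=-1\}.$$
The first function of $T$ is concave and the second is convex, so both are differentiable almost everywhere. If $P$ is a maximum point of $S_{|\M_T}$, then $P/|\lambda(T)|$ is a supergradient, respectively a subgradient, at $T$. At a point of differentiability this determines~$P$.
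\end{proof}

\begin{cor}
Let $T\in\CC$ be indefinite. If $T$ is positive-semidefinite on $\fk\cap\fm$ for every intermediate $\fk$, then $\Ric(g)=cT$ has a solution with $c>0$ and $S(g)<0$. If $\fh$ is maximal in $\fg$, it also has a solution with $c>0$ and $S(g)>0$.
\end{cor}

\begin{proof}
Both $\M_T$ and $\M_{-T}$ are non-empty. The first assumption says that $\alpha_{G/H}=-\infty$ for the tensor $-T$. The second gives the same for~$T$.
\end{proof}

\begin{rem}
Theorem~\ref{A}(b) does not extend to the boundary of $\CC$. On $SU(2)$, take $T=\diag(1,1,0)$. All intermediate subalgebras are one-dimensional, so $\alpha_{G/H}=0$. The first coordinate axis gives an apical subgroup, and the round metric $h$ on $G/K$ has $S(h)>0$. However, no left-invariant metric has Ricci curvature $cT$, because the possible Ricci signatures are $(+,+,+)$, $(+,0,0)$ and $(+,-,-)$; see~\cite{Mi}.

In the situation of Theorem~\ref{A}(a) there may be no solutions of any kind. If $\fm$ is the sum of two inequivalent irreducible modules, then \eqref{scal} is concave in $P$. By \eqref{dS} and homogeneity, $S(g')\le\tr_{g'}\Ric(g)$ for all $g,g'\in\M$. Hence every Ricci tensor lies in the closure of~$\CC$.
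\end{rem}

\section{Harmonic fibrations}\label{harmonic}

In this section $T$ is positive-definite and $K$ is closed. We do not assume that $\pi$ is a Riemannian submersion. If $\Ric(g)=cT$, then Proposition~\ref{ext} gives
\begin{equation}\label{lower}
c\tr_QT\ge S(Q)>0.
\end{equation}

\begin{lem}\label{harm}
If $h$ is admissible and $g\in\M$ satisfies $\Ric(g)=cT$, then $\pi\colon(G/H,g)\to(G/K,h)$ is harmonic.
\end{lem}

\begin{proof}
The tension field $\tau=\tr_g\nabla d\pi$ is $G$-equivariant. Its value at $eH$ is therefore an $\Ad_H$-fixed vector $Z\in\fk^\perp$. This vector defines an invariant vector field $\hat Z$ on $G/H$, whose flow is right translation by $\exp(tZ)$, and $d\pi(\hat Z)=\tau$.

By admissibility, the invariant tensor $L=\pi^*h-bT$ satisfies $\mathcal L_{\hat Z}L=0$. Since $\tr_gL$ is constant,
$$0=\hat Z(\tr_gL)=-\langle L,\mathcal L_{\hat Z}g\rangle_g.$$
The divergence of the invariant one-form $L(\hat Z,\cdot)$ is constant and has integral zero. Therefore
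$$0=\Div\big(L(\hat Z,\cdot)\big)=(\Div L)(\hat Z)+\tfrac12\langle L,\mathcal L_{\hat Z}g\rangle_g=(\Div L)(\hat Z).$$
As $c\ne0$ and $S(g)$ is constant, the contracted Bianchi identity gives $\Div T=0$. The energy density of $\pi$ is constant as well, so
$$0=(\Div\pi^*h)(\hat Z)=h(\tau,d\pi(\hat Z))+\tfrac12\hat Z|d\pi|^2=|\tau|_h^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The lower bound is \eqref{lower}. Choose a $g$-orthonormal basis of $\fm$ that diagonalizes $\pi^*h$, and let $X_1,\ldots,X_m$ be its members with positive eigenvalues $\nu_1,\ldots,\nu_m$. The vectors $E_i=d\pi(X_i)/\sqrt{\nu_i}$ form an $h$-orthonormal basis of $\fk^\perp$. Since $\pi$ is harmonic with constant energy density, the Bochner formula of Eells and Sampson~\cite{ES} reads
$$|\nabla d\pi|^2+\sum_i\nu_i\Ric(g)(X_i,X_i)=\sum_{i\ne j}\nu_i\nu_j\sec_h(E_i,E_j).$$
We have $\sec_h\ge0$ and $\nu_i\nu_j\le\frac12(\nu_i^2+\nu_j^2)$. So the right-hand side is at most
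$$\sum_i\nu_i^2\Ric(h)(E_i,E_i)=\sum_i\nu_i\,(\pi^*\Ric(h))(X_i,X_i)\le\gamma(h)\sum_i\nu_iT(X_i,X_i).$$
It follows that
$$|\nabla d\pi|^2\le(\gamma(h)-c)\sum_i\nu_iT(X_i,X_i).$$
Thus $c\le\gamma(h)$. Equality forces $\nabla d\pi=0$, which makes $\ker d\pi$ parallel. Finally, a global maximum of $S_{|\M_T}$ is a solution with $c\ge\alpha_{G/H}$ by Proposition~\ref{compact}.
\end{proof}

\begin{proof}[Proof of the Corollary to Theorem~\ref{B}]
Sufficiency is part of Theorem~\ref{A}. The assumptions on $T$ give $\Ric(h)=\gamma(h)T_{|\fk^\perp}$, and hence $\gamma(h)=S(h)/\tr_hT\le\beta_\fk$. If a global maximum exists, then $\alpha_\fk\le c<\gamma(h)\le\beta_\fk$.
\end{proof}

We will often use the tensors
\begin{equation}\label{TL}
T_\Lambda=Q_{|\fk\cap\fm}+\Lambda Q_{|\fk^\perp},\qquad\Lambda>1.
\end{equation}
The metric $h=Q_{G/K}$ is admissible for $T_\Lambda$, since $(\Lambda-1)\pi^*h-T_\Lambda=-Q$. If $r$ is the largest eigenvalue of $\Ric(Q_{G/K})$ with respect to $Q$, then $\gamma(h)=r/\Lambda$.

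\begin{cor}
Let $G$ be semisimple. Then $S_{|\M_T}$ has a global maximum for every positive-definite $T$ if and only if $K/H$ is flat for every intermediate subgroup~$K$.
\end{cor}

\begin{proof}
If all $K/H$ are flat, then $\alpha_{G/H}\le0<S(Q)$, and Proposition~\ref{compact} applies. Suppose that some $K/H$ is not flat, i.e., that $\fk\cap\fm$ is not central in $\fk$. The closure of $K$ has the same property. It is a proper subgroup, since otherwise $\fk$ would be an ideal and $K$ would be closed. So we may assume $K$ is closed. For $T_\Lambda$, the number $\alpha_\fk$ is positive and independent of $\Lambda$. By Theorem~\ref{B}, there is no global maximum once $r/\Lambda<\alpha_\fk$.
\end{proof}

\section{Pinched tensors}\label{pinched}

Let $\fg$ be simple of dimension $d$, and let $Q=-B$. If $(e_a)$ is an orthonormal basis of $\fg$, then $-\sum_a\ad_{e_a}^2=I$. The Casimir operator on symmetric endomorphisms of $\fg$ is
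$$\Omega A=-\sum_a[\ad_{e_a},[\ad_{e_a},A]].$$
Let $\mu$ be its smallest eigenvalue on traceless endomorphisms. This number governs the stability of the Einstein metric $Q$ among left-invariant metrics. It is found by evaluating $\Omega$ on the irreducible summands of $S^2\fg$, and we use the following values; see~\cite[Table~1]{La}.
\begin{itemize}
\item For $\fsp(n)$, $n\ge2$, we have $\mu=\frac n{n+1}$.
\item For $\fsu(n)$, $n\ge3$, we have $\mu=1$, and the eigenspace is a copy of the adjoint representation.
\item In all other cases $\mu>1$. For $\fso(n)$, $n\ge8$, we have $\mu=\frac n{n-2}$.
\end{itemize}

Given a proper subalgebra $\fk$, let $\kappa$ be the largest eigenvalue of $-B_\fk$ with respect to $Q$, and put
$$\rho=\frac{S(Q_{G/K})}{\dim\fk^\perp}.$$
By \eqref{ricQ}, we have $\rho\ge\frac14$. If $\kappa>0$, then $\fk$ has a simple ideal $\fl$ with $B_\fl=\kappa B_{|\fl}$. We write $l=\dim\fl$.

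\begin{lem}\label{gap}
If $\kappa>0$, then
$$1-\kappa\ge\frac\mu2\cdot\frac{d-l}d,\qquad 4\rho>1,\qquad 4\rho\ge\mu-1+2\kappa.$$
The last inequality is strict if $\mu=1$.
\end{lem}

\begin{proof}
Choose the basis $(e_a)$ adapted to $\fg=\fl\oplus\fl^\perp$. For $e_i\in\fl$, the map $\ad_{e_i}$ preserves this splitting, and its restriction to $\fl^\perp$ has squared norm $1-\kappa$. Let $\Pi$ be the orthogonal projection onto $\fl$, and put $A=\Pi-\frac ldI$. Then $\tr A^2=l(d-l)/d$ and
$$\tr(A\,\Omega A)=\sum_a\big|[\ad_{e_a},\Pi]\big|^2=2\sum_{e_i\in\fl}\ \sum_{e_a,e_j\in\fl^\perp}Q([e_i,e_a],e_j)^2=2(1-\kappa)l.$$
The first inequality is now $\tr(A\,\Omega A)\ge\mu\tr A^2$. In particular, $\kappa<1$.

Since $\fl$ commutes with $\fk\cap\fl^\perp$, the trace of $C_\fk$ on $\fk^\perp$ is at least $(1-\kappa)l$. Also, $\dim\fk^\perp\le d-l$. Applying \eqref{ricQ} to $G/K$, we obtain
$$4\rho\ge1+\frac{2(1-\kappa)l}{d-l}=2\kappa-1+\frac{2(1-\kappa)d}{d-l}\ge2\kappa-1+\mu.$$
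This proves the other two inequalities.

Suppose that $\mu=1$ and $4\rho=2\kappa$. Then $\Omega A=A$, so $A$ is a non-zero $\fl$-invariant vector in a copy of the adjoint representation. Hence some $Z\ne0$ in $\fg$ commutes with $\fl$. Both $Z$ and $[\fg,Z]$ are orthogonal to $\fl$. From
$$\Omega A=2\Pi+2\sum_a\ad_{e_a}\Pi\ad_{e_a}$$
we get $Q((\Omega A)Z,Z)=0$. On the other hand, $Q(AZ,Z)=-\frac ld|Z|^2\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}{\rm(a)} and {\rm(c)}]
Suppose $Q\le T\le\Lambda Q$, and let $\fk$ be intermediate. Applying \eqref{ricQ} to $K/H$, we find $\Ric(Q_{K/H})\le\theta Q$, where
$$\theta=\min\Big\{\frac\kappa2,\ \frac\kappa4+\frac\chi2\Big\}.$$
By Proposition~\ref{ext}(b), the inverse $P$ of any metric on $K/H$ satisfies $S(P)\le\theta\tr P\le\theta\tr PT$. Testing the base with $Q_{G/K}$, we conclude that
\begin{equation}\label{ab}
\alpha_\fk\le\theta\qquad\text{and}\qquad\beta_\fk\ge\rho/\Lambda.
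\end{equation}
By Theorem~\ref{A}, it suffices to show that $\rho/\Lambda>\theta$ for every $\fk$.

Assume $\mu\ge1$. Then $\rho>\kappa/2$; this is Lemma~\ref{gap} if $\kappa>0$, and is trivial if $\kappa=0$. It settles the case $\Lambda=1$. For $\Lambda=\frac2{1+4\chi}$, we use in addition that $\rho\ge\frac14$:
$$\frac\rho\Lambda=\frac\rho2+2\chi\rho>\frac\kappa4+\frac\chi2.$$
This proves (c). Taking $H$ trivial, so that $\chi=0$, it also proves (a) for these groups.

For $\fsp(n)$ and trivial $H$, we have $\Lambda=\frac2{2-\mu}$, and we need $4\rho>\Lambda\kappa$. This is clear if $\kappa=0$, and it follows from $4\rho>1$ if $0<\Lambda\kappa\le1$. If $\Lambda\kappa>1$, then
$$4\rho-\Lambda\kappa\ge\mu-1+(2-\Lambda)\kappa=(1-\mu)(\Lambda\kappa-1)>0.\qedhere$$
\end{proof}

\section{Examples}\label{examples}

\subsection{The group $SO(n)$}

Let $G=SO(n)$ with $n\ge5$, let $H$ be trivial and $Q=-B$. Put $d=\frac{n(n-1)}2$ and $\kappa_0=\frac{n-3}{n-2}$. For $K=SO(n-1)$, we have $B_\fk=\kappa_0B_{|\fk}$ and $\Ric(Q_{G/K})=\frac12Q$.

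\begin{proof}[Proof of Theorem~\ref{C}{\rm(b)}]
Take $K=SO(n-1)$ and the tensor $T_\Lambda$ from \eqref{TL}. Then
$$\gamma(Q_{G/K})=\frac1{2\Lambda}\qquad\text{and}\qquad\frac{S(Q)}{\tr_QT_\Lambda}=\frac{n}{4(n-2+2\Lambda)}.$$
The first number is smaller than the second precisely when $\Lambda>\frac{2(n-2)}{n-4}$. In that case there is no solution by Theorem~\ref{B}.
\end{proof}

From now on let $n\ge8$. The closure of a proper connected subgroup of $G$ is proper, and the isometry group of an $m$-dimensional manifold has dimension at most $\frac{m(m+1)}2$. Hence every proper subalgebra has codimension at least $n-1$. With $\mu=\frac n{n-2}$, Lemma~\ref{gap} yields
\begin{equation}\label{kappa}
\kappa\le\kappa_0,\qquad\text{with equality only if }\dim\fk^\perp=n-1.
\end{equation}

\begin{prop}
If $\Lambda<\frac{2(n-2)}{n-3}$, then $S_{|\M_T}$ has a global maximum for all $T$ with $Q\le T\le\Lambda Q$. This is false if $\Lambda>\frac{2(n-2)}{n-3}$.
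\end{prop}

\begin{proof}
The threshold equals $2/\kappa_0$. If $\kappa>0$, then Lemma~\ref{gap} and \eqref{kappa} give
$$4\rho\ge2(1-\kappa_0)+2\kappa\ge2\kappa/\kappa_0.$$
Thus $\rho/\Lambda>\kappa/4$ for every $\fk$ when $\Lambda<2/\kappa_0$, and the first claim follows from \eqref{ab}. For $K=SO(n-1)$ and $T=T_\Lambda$ we have $\alpha_\fk\ge\kappa_0/4$. This exceeds $\gamma(Q_{G/K})=\frac1{2\Lambda}$ when $\Lambda>2/\kappa_0$, so Theorem~\ref{B} gives the second claim.
\end{proof}

The next result shows that some restriction on $T$ is needed in the Corollary to Theorem~\ref{B}.

\begin{prop}
Let $v\in\fso(n)$ be a unit vector generating the rotations of a coordinate plane, and let
$$T=Q+\frac{n^2}{16}\,Q(v,\cdot)^2.$$
Then $S_{|\M_T}$ has a global maximum, although every apical subgroup satisfies $\alpha_\fk\ge\frac5{24}$ and $\beta_\fk<\frac8n$.
\end{prop}

\begin{proof}
By \eqref{ab} and \eqref{kappa}, $\alpha_{G/H}\le\kappa_0/4$. Equality holds since $v^\perp$ contains a standard copy of $\fso(n-1)$. Note that $\kappa_0/4\ge\frac5{24}$.

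Let $K$ be apical, and let $P$ realize $\alpha_\fk$. Then
$$\frac{\kappa_0}4=S(P)\le\frac\kappa4\tr P\qquad\text{and}\qquad 1=\tr P+\frac{n^2}{16}Q(Pv,v).$$
Hence $\kappa=\kappa_0$ and $Q(Pv,v)=0$. This means that $\dim\fk^\perp=n-1$ and $v\in\fk^\perp$. The algebra $\fk$ acts faithfully on $\fk^\perp$ and has the same dimension as $\fso(n-1)$, so it acts irreducibly. Thus $Q_{G/K}$ is the only metric on $G/K$ up to scaling, and \eqref{ricQ} gives
$$\beta_\fk\le\frac{(n-1)/2}{n-1+n^2/16}<\frac8n.$$

Now let $P$ have eigenvalue $t$ on $v$ and eigenvalue $1$ on $v^\perp$. In \eqref{barS}, the triples involving $v$ have total weight $3$, and the others have total weight $d-3$. Therefore
$$4S(P)=d+1-\frac1t\qquad\text{and}\qquad\tr PT=d-1+\Big(1+\frac{n^2}{16}\Big)t.$$
Take $t=4/n$. Since $(1-\kappa_0)(d-1)=\frac{n+1}2$ and $\kappa_0<1$, we obtain
$$4S(P)-\kappa_0\tr PT\ge2+\frac{n+1}2-\frac n2-\frac4n>0.$$
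Proposition~\ref{compact} yields a global maximum.
\end{proof}

\subsection{Other compact Lie groups}

\begin{prop}
Let $G$ be a non-abelian compact connected Lie group. The equation $\Ric(g)=cT$ has a left-invariant solution for every positive-definite left-invariant $T$ if and only if $\fg\simeq\fsu(2)$.
\end{prop}

\begin{proof}
The case of $\fsu(2)$ is due to Hamilton~\cite{Ha}. It also follows from Proposition~\ref{compact}, since $\alpha_{G/H}=0$. Conversely, by \eqref{lower} and the Bonnet--Myers theorem, we may assume that $G$ is semisimple and $Q=-B$. Let $K$ be a closed subgroup of codimension $m$, and let $d=\dim G$. By Theorem~\ref{B}, there is no solution for $T_\Lambda$ if
$$\frac r\Lambda<\frac d{4(d-m+\Lambda m)}.$$
This holds for large $\Lambda$ as soon as $4rm<d$.

If $\fg$ is not simple, let $K$ be a simple factor, so that $r=\frac14$. If $\fg=\fsu(3)$, take $\fk=\fsu(2)$ with the standard embedding. Then $C_\fk$ has eigenvalues $0$ and $\frac14$ on $\fk^\perp$, so $r=\frac38$ and $4rm=\frac{15}2<8$. In the remaining cases $r\le\frac12$ by \eqref{ricQ}, and it suffices that $\dim K>d/2$. This holds for
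\begin{gather*}
U(n-1)\subset SU(n)\ \ (n\ge4),\qquad SO(n-1)\subset SO(n)\ \ (n\ge5),\\
Sp(n-1)Sp(1)\subset Sp(n)\ \ (n\ge2),\\
SU(3)\subset G_2,\qquad Spin(9)\subset F_4,\qquad F_4\subset E_6,\qquad E_6\subset E_7,\qquad E_7\subset E_8.\qedhere
\end{gather*}
\end{proof}

\subsection{The space $Sp(2)/U(1)$}

Let $G=Sp(2)$ and $H=U(1)\subset K=Sp(1)\times\{1\}$, and take $T=Q=-B$. Here $B_\fk=\frac23B_{|\fk}$ and $K/H$ is a two-sphere, so $\alpha_\fk=\frac13$.

We have $\fk^\perp=\fm_0\oplus\fm_1$, where $\fm_0$ is the second copy of $\fsp(1)$ and $\fm_1\simeq\mathbb H$. On $G/K=\mathbb S^7$, consider the metrics $h_s=sQ_{|\fm_0}+Q_{|\fm_1}$. The metric $h_2$ is round. For $s<2$, the metric $h_s$ is obtained from it by shrinking the Hopf fibers, and so has non-negative curvature. The $\Ad_H$-fixed vectors in $\fk^\perp$ are those in $\fm_0$, and they annihilate $\pi^*h_s$. Thus $h_s$ is admissible for $s\le2$, with $b=0$.

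If $y_0$ and $y_1$ denote the eigenvalues of the inverse metric on $\fm_0$ and $\fm_1$, then \eqref{scal} on $G/K$ becomes $S=\frac12y_0+2y_1-\frac{y_1^2}{4y_0}$. By \eqref{dS},
$$\Ric(h_s)=\frac{2+s^2}{12}\,Q_{|\fm_0}+\frac{4-s}8\,Q_{|\fm_1}.$$
For $s=\frac75$ this gives $\gamma(h_s)=\frac{33}{100}<\alpha_\fk$. By Theorem~\ref{B}, the functional $S_{|\M_Q}$ has no global maximum. So the symplectic groups cannot be included in Theorem~\ref{C}(c).

\end{document}
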